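\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Conjugate orthonormal spline systems]{Conjugate orthonormal spline
systems and bases in the disc algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every order $k\geq2$, we determine the knot sequences on the torus for
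which the conjugate of the periodic orthonormal spline system is a Schauder
basis in $C(\T)$. For $k=2$, this settles a problem studied by Gevorkyan and
Kamont. We also determine the knot sequences for which Bo\v{c}karev's
construction gives a basis in the disc algebra, and we find the exact order of
the norms of its partial sum operators.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this article is the conjugate function
\[
Hf(x)=\frac1{2\pi}\pv\int_\T f(t)\cot\frac{x-t}2\dif t,
\qquad \T=\R/2\pi\Z,
\]
of orthonormal splines with arbitrary knots. Fix an integer $k\geq2$. A
sequence $(s_n)_{n\geq1}$ in $\T$ is \emph{admissible} if it is dense and takes
no value more than $k-1$ times. Let $\cS_n$ be the space of periodic splines of
order $k$ with knots $s_1,\dots,s_n$. It has dimension $n$, and $\cS_1$
consists of the constants. The \emph{periodic orthonormal spline system} is the
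orthonormal sequence $(f_n)_{n\geq1}$, unique up to signs, whose first $n$
members span $\cS_n$ for every $n$. Its \emph{conjugate system} is the
orthonormal sequence
\[
f_1,\ Hf_2,\ Hf_3,\ \dots
\]
A knot of multiplicity $k$ would produce a function $f_n$ with a jump, and
$Hf_n$ would be unbounded. So the restriction on the multiplicities is needed
for the conjugate system to lie in $C(\T)$.

By a \emph{partition} we mean a nondecreasing sequence $\cT=(\tau_i)_{i\in\Z}$
such that $\tau_i<\tau_{i+k-1}$ and, for some $n\geq1$,
$\tau_{i+n}=\tau_i+2\pi$ for all $i$. The periodic extension of
$s_1,\dots,s_n$ is a partition $\cT_n$. Given $\cT$, we put
$\Delta_i=[\tau_i,\tau_{i+k-1}]$ and let $\lambda(t)$ be the distance from
$t\in\R$ to the $k$th nearest knot, counting multiplicities. Then we define the
Marcinkiewicz type integrals
\[
\Lambda(x,R)=\int_{x-R}^{x+R}
\frac{\lambda(t)^k}{(\lambda(x)+|t-x|)^{k+1}}\dif t,
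\qquad \Lambda(\cT)=1+\sup_x\Lambda(x,\pi).
\]
Finally, let $X$ be the space of all $f\in C(\T)$ with $Hf\in C(\T)$, normed by
$\|f\|_X=\|f\|_\infty+\|Hf\|_\infty$. Our main result is the following
characterization.

\begin{thm}\label{thm:main}
For $k\geq2$ and an admissible sequence $(s_n)$, the following conditions are
equivalent.
\begin{enumerate}[\upshape(i)]
\item The conjugate system is a Schauder basis in $C(\T)$.
\item The conjugate system is a Schauder basis in $L^1(\T)$.
\item The system $(f_n)$ is a Schauder basis in $X$.
\item $\sup_n\Lambda(\cT_n)<\infty$.
\item The intervals $\Delta_{n,i}$ belonging to $\cT_n$ satisfy
\[
\sup_{n,j}\sum_{i\in\Z}\bigg(\frac{|\Delta_{n,i}|}
{|\Delta_{n,j}|+\dist(\Delta_{n,i},\Delta_{n,j})}\bigg)^{k+1}<\infty.
\]
\end{enumerate}
\end{thm}

It follows from estimates that hold for each single partition. Let $P$ be the
orthogonal projection onto the space $\cS$ of periodic splines of order $k$
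with knots $\cT$, and let $\widetilde P$ be the orthogonal projection onto the
span of $H\cS$ and the constants. Put
\[
L(\cT)=1+\max_i\log\frac{\tau_{i+k}-\tau_{i-1}}{\tau_{i+k-1}-\tau_i}.
\]

\begin{thm}\label{thm:norms}
For every partition $\cT$, with constants depending only on $k$,
\begin{gather}
\|P:X\to X\|\sim\Lambda(\cT),\label{eq:normX}\\
\Lambda(\cT)\lesssim\|\widetilde P:C(\T)\to C(\T)\|
\lesssim L(\cT)\Lambda(\cT)\lesssim\Lambda(\cT)^2.\label{eq:normC}
\end{gather}
\end{thm}

Our third result concerns the disc algebra $A$. Let $(t_n)_{n\geq1}$ be a dense
sequence in $(0,\pi)$ that takes no value more than $k-1$ times. Let
$(F_n)_{n\geq1-k}$ be the corresponding real orthonormal spline system on
$[0,\pi]$: for $n\geq0$, the functions $F_{1-k},\dots,F_n$ span the splines of
order $k$ with interior knots $t_1,\dots,t_n$. We extend $F_n$ to an even
function on $\T$ and call
\[
G_n=F_n+iHF_n\in A,\qquad n\geq1-k,
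\]
the \emph{Bo\v{c}karev system} of $(t_n)$. Let $\cT_n^e$ be the partition
generated by $\pm t_1,\dots,\pm t_n$ and by the points $0$ and $\pi$, the
latter two with multiplicity $k-1$. For a partition that is symmetric about
$0$, we set
\[
\Lambda_e(\cT)=1+\sup_x\Lambda(x,\delta(x)),\qquad \delta(x)=\dist(x,\pi\Z).
\]

\begin{thm}\label{thm:disc}
For $n\geq0$, the partial sum operator of the Bo\v{c}karev system onto the span
of $G_{1-k},\dots,G_n$ has norm $\sim\Lambda_e(\cT_n^e)$ on $A$. The system
$(G_n)$ is a Schauder basis in $A$ if and only if
$\sup_n\Lambda_e(\cT_n^e)<\infty$.
\end{thm}

Let us describe the earlier work. Bo\v{c}karev \cite{Bockarev1974} solved
Banach's problem on the existence of a basis in $A$ by proving that $(G_n)$ is
one if $(F_n)$ is the classical Franklin system, i.e., if $k=2$ and the knots
are dyadic. Later he showed that the conjugate Franklin system is a basis in
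the space of continuous functions \cite{Bockarev1985}. Wojtaszczyk
\cite{Wojtaszczyk1986} gave simpler proofs and some extensions of his results
on this system. The problem of deciding for which other knot sequences the
conjugate system is a basis in $C(\T)$ was taken up, for $k=2$, by Gevorkyan
and Kamont \cite{GevKam2009}. They found some necessary and some sufficient
conditions, and their article is the closest predecessor of the present one.
As far as we know, no characterization was available for any $k$, either in
$C(\T)$ or in $A$.

For the spline systems themselves, the role of the knots is well understood.
Shadrin's theorem \cite{Shadrin2001} and its periodic version
\cite{deBoor2012,Passenbrunner2017} make them bases in the space of continuous
functions for all admissible knots. They are always unconditional in $L^p$,
$1<p<\infty$; see \cite{GevKam2004} for $k=2$, \cite{Passenbrunner2014} for
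general $k$ and \cite{KeryanPassenbrunner} for the torus. They are
unconditional bases in $H^1[0,1]$ precisely when neighbouring intervals
$\Delta_{n,i}$ have uniformly comparable lengths \cite{GKKP2015}. Condition (v)
implies this regularity, but it is strictly stronger, and its exponent matters:
for each $\kappa\geq1$ we construct a regular sequence whose conjugate system
is a basis exactly for the orders $k>\kappa$.

The idea of the proofs is as follows. A spline does not oscillate near $x$ on
scales below $\lambda(x)$, so its conjugate at $x$ can be computed with the
conjugate Poisson kernel of width $\lambda(x)$. The distance in $L^1$ from this
kernel to $\cS$ is controlled by $\Lambda(x,\pi)$, which leads to the upper
estimates. For the lower estimates we place bumps orthogonal to $\cS$ between
the knots, in such a way that their conjugates add up at one point only. We
then construct a spline $s$ whose conjugate has the same growth as that of the
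sum $\psi$ of the bumps. The function $s-\psi$ is bounded in $X$, while its
projection $s$ has large norm.

Section \ref{sec:prel} collects facts about B-splines and the function
$\lambda$. The upper estimates are proved in Section \ref{sec:upper}, and the
test functions are constructed in Section \ref{sec:techn}. Section
\ref{sec:main} contains the proofs of the three theorems. In Section
\ref{sec:ex} we give the example just mentioned and show that both extreme
orders in \eqref{eq:normC} occur.

\section{Preliminaries}\label{sec:prel}
The positive constants $c,C$ and those implicit in the symbols
$\lesssim,\gtrsim,\sim$ and $O(\cdot)$ depend on nothing but $k$, unless a
subscript says otherwise. Functions on $\T$ are regarded as periodic functions
on $\R$, and they are real valued except when we deal with $A$. For a compactly
supported function $g$ on $\R$, we write
$g^\circ=\sum_{\nu\in\Z}g(\cdot+2\pi\nu)$. The length of an interval $I$ is
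$|I|$ and the mean of $g$ over $I$ is $g_I$. Up to the end of Section
\ref{sec:techn}, the partition $\cT$ is fixed and $L=L(\cT)$.

Let $\|g\|_*=\sup_I|I|^{-1}\int_I|g-g_I|$, where $I$ runs through the intervals
of $\R$. We use the following standard properties of this seminorm, see
\cite[Chapter VI]{Garnett}. For $g\in X$ we have
$\|g\|_*\lesssim\|Hg\|_\infty$. If $I\cap J\neq\emptyset$ and $x$ is the center
of $I$, then
\begin{equation}\label{eq:bmo}
|g_I-g_J|\lesssim\Big(1+\Big|\log\frac{|I|}{|J|}\Big|\Big)\|g\|_*,\qquad
\int_\R\frac{|I|\,|g(t)-g_I|}{(|I|+|t-x|)^2}\dif t\lesssim\|g\|_*.
\end{equation}

\subsection{B-splines}
The following facts can be found in \cite[Chapter 5]{DeVoreLorentz}. The
B-splines $N_i$ of order $k$ are nonnegative, have supports
$V_i=[\tau_i,\tau_{i+k}]$ and sum to one. The function $M_i=kN_i/|V_i|$ has
integral one and represents the divided difference:
\begin{equation}\label{eq:divdiff}
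[\tau_i,\dots,\tau_{i+k}]\Phi=\frac1{k!}\int_\R\Phi^{(k)}M_i,
\qquad\Phi\in C^k.
\end{equation}
If $s=\sum_ic_iN_i$ and $t$ is not a knot, then
\begin{equation}\label{eq:stab}
|c_i|\lesssim\frac1{|V_i|}\int_{V_i}|s|,\qquad
|s'(t)|\leq(k-1)\max_{i:\,t\in\Delta_i}\frac{|c_i-c_{i-1}|}{|\Delta_i|}.
\end{equation}
All this remains true on a compact interval whose endpoints are knots of
multiplicity $k$. In that setting, Shadrin's theorem \cite{Shadrin2001} and
Demko's theorem on band matrices \cite{Demko1977} give the next result; see
\cite{Ciesielski2000} or \cite[Section 5]{PassenbrunnerShadrin}.

\begin{thm}\label{thm:shadrin}
There is $q\in(0,1)$, depending only on $k$, such that for the B-splines of any
knot sequence on a compact interval, the inverse $(b_{ij})$ of the matrix
$(\int M_iN_j)$ satisfies $|b_{ij}|\lesssim q^{|i-j|}$.
\end{thm}

To pass to the torus we use, as in
\cite{Passenbrunner2017,KeryanPassenbrunner}, that the periodic and the
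non-periodic orthogonality relations differ only at the boundary B-splines.

\begin{cor}\label{cor:decay}
For $g\in L^1(\T)$ and $t\in V_i$,
\[
|Pg(t)|\lesssim\sum_{j\in\Z}q^{|i-j|}\Big|\int_\R gM_j\Big|.
\]
In particular, $P$ has norm $\lesssim1$ on $L^\infty(\T)$ and, by duality, on
$L^1(\T)$.
\end{cor}
\begin{proof}
Let $s=Pg$. Since $M_j^\circ\in\cS$, we have $\int_\R sM_j=\int_\R gM_j$ for
all $j$. Restrict $s$ to a large interval $[-r,r]$ whose endpoints do not
belong to $\cT$, and make them knots of multiplicity $k$. All but $2k$ of the
resulting B-splines are B-splines of $\cT$. By Theorem \ref{thm:shadrin},
$|s(t)|$ is bounded by a multiple of the asserted sum plus $2k$ terms of the
form $Cq^{d}\|s\|_\infty$, where $d\to\infty$ as $r\to\infty$.
\end{proof}

\subsection{The distance to the $k$th nearest knot}
The function $\lambda$ is periodic and $1$-Lipschitz, and
$0<\lambda\leq k\pi$. The open interval $(t-\lambda(t),t+\lambda(t))$ contains
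at most $k-1$ knots. We write
\[
\rho_x(t)=\lambda(x)+|t-x|.
\]
Then $\lambda(t)\leq\rho_x(t)$, so the integrand of $\Lambda(x,R)$ is at most
$1/\rho_x(t)$. Hence, for $\alpha\geq1$,
\begin{equation}\label{eq:radius}
\Lambda(x,R)\leq2\log\Big(1+\frac R{\lambda(x)}\Big),\qquad
\Lambda(x,\alpha R)\leq\Lambda(x,R)+2\log\alpha.
\end{equation}
Put $D_i=[\tau_{i-1},\tau_{i+k}]=V_{i-1}\cup V_i$, so that
$|D_i|\leq e^L|\Delta_i|$.

\begin{lem}\label{lem:lambda}
\begin{enumerate}[\upshape(a)]
\item For every $t$ there is an index $m$ such that $t\in D_m$ and
$\lambda(t)=\max_{v\in\Delta_m}|t-v|$. In particular,
$|\Delta_m|/2\leq\lambda(t)\leq|D_m|$.
\item $L(\cT)\lesssim\Lambda(\cT)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The $k$ knots nearest to $t$ can be chosen consecutive, say
$\tau_m,\dots,\tau_{m+k-1}$. If $t<\tau_{m-1}$, then $\tau_{m-1}$ would be
strictly nearer to $t$ than $\tau_{m+k-1}$. The case $t>\tau_{m+k}$ is excluded
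in the same way.

(b) Let $x=\tau_{i+k-1}$, $a=|\Delta_i|$ and $b=\tau_{i+k}-x\leq2\pi$, and
suppose that $b>2a$. We have $\lambda(x)\leq a$, and $\lambda(x+v)\geq v$ for
$0\leq v\leq b/2$. Integration over $a\leq v\leq b/2$ gives
$\Lambda(x,\pi)\geq2^{-k-1}\log(b/(2a))$. The grid interval to the left of
$\Delta_i$ is treated symmetrically.
\end{proof}

\section{Conjugates of periodic splines}\label{sec:upper}
We work with the conjugate Poisson kernel
\[
Q_\eps(t)=\frac1{2\pi}\,\frac{\sin t}{\cosh\eps-\cos t}
=\frac1{2\pi}\operatorname{Re}\cot\frac{t+i\eps}2 .
\]
These two formulas show that for $0<|t|\leq\pi$, $0<\eps\leq k\pi$ and
$0\leq r\leq k+1$,
\begin{equation}\label{eq:kernel}
|Q_0(t)-Q_\eps(t)|\lesssim\frac{\eps^2}{|t|(\eps^2+t^2)},\qquad
|Q_\eps^{(r)}(t)|\lesssim(\eps+|t|)^{-r-1}.
\end{equation}
For $x\in\R$ we define
\[
K_x(t)=Q_{\lambda(x)}(x-t),\qquad
\|g\|_{(x)}=\int_\R|g(t)|\frac{\lambda(x)}{\rho_x(t)^2}\dif t.
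\]
Note that $\|g\|_{(x)}\leq2\|g\|_\infty$.

\begin{lem}\label{lem:local}
For $s\in\cS$, $x\in\R$ and every constant $\alpha$,
\[
\Big|Hs(x)-\int_\T sK_x\Big|\lesssim\|s-\alpha\|_{(x)}.
\]
\end{lem}
\begin{proof}
We may assume that $\alpha=0$. Let $\eps=\lambda(x)$, and let $t$ be a point
that is not a knot and satisfies $|t-x|\leq\eps/2$. Then
$\lambda(t)\geq\eps/2$, and $J=[t-\lambda(t),t+\lambda(t)]$ lies in
$[x-2\eps,x+2\eps]$. Regard $s$ as a spline on $J$ with $k$-fold knots at the
endpoints. There are at most $k-1$ interior knots, so any $k$ consecutive knots
include an endpoint of $J$. Thus every interval $\Delta_i$ of this knot
sequence that contains $t$ has length at least $\lambda(t)$, and so do the
supports $V_{i-1},V_i\supset\Delta_i$. By \eqref{eq:stab},
\[
|s'(t)|\lesssim\lambda(t)^{-2}\int_J|s|\lesssim\eps^{-1}\|s\|_{(x)}.
\]
The quantity to be estimated is $\int_{-\pi}^\pi s(x-v)(Q_0-Q_\eps)(v)\dif v$.
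For $|v|\leq\eps/2$ we subtract $s(x)$, which is possible since the kernel is
odd, and use the bound for $s'$ and \eqref{eq:kernel}. For $|v|>\eps/2$, the
kernel is $O(\eps(\eps+|v|)^{-2})$. Both parts are $O(\|s\|_{(x)})$.
\end{proof}

The next lemma rests on the classical fact that a function orthogonal to the
splines has a $k$th primitive that vanishes at the knots.

\begin{lem}\label{lem:peano}
If $r\in C(\T)$, $Pr=0$ and $\varphi\in C^k(\T)$, then
\[
\Big|\int_\T r\varphi\Big|\lesssim
\sup_u\|r\|_{(u)}\cdot\int_\T\lambda^k|\varphi^{(k)}|.
\]
\end{lem}
\begin{proof}
Since $r$ has mean zero, there is a periodic function $\Phi$ with
$\Phi^{(k)}=r$. By \eqref{eq:divdiff}, all divided differences
$[\tau_j,\dots,\tau_{j+k}]\Phi$ vanish. So the polynomial of degree less than
$k$ that interpolates $\Phi$ at $\tau_j,\dots,\tau_{j+k-1}$, in the Hermite
sense, does not depend on $j$. It is bounded on the knots and hence constant.
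After subtracting it, $\Phi$ vanishes at all knots, counting multiplicities.

Let $u$ be a point that is not a knot, and choose $m$ for $u$ by Lemma
\ref{lem:lambda}. Let $M$ be the B-spline of integral one with the knots
$u,\tau_m,\dots,\tau_{m+k-1}$. Its support lies in
$[u-\lambda(u),u+\lambda(u)]$ and has length at least $\lambda(u)$, so
$M\leq k/\lambda(u)$. Newton's formula and \eqref{eq:divdiff} give
\[
|\Phi(u)|=\frac1{k!}\Big|\int_\R rM\Big|\prod_{i=m}^{m+k-1}|u-\tau_i|
\lesssim\lambda(u)^k\|r\|_{(u)}.
\]
It remains to integrate by parts $k$ times.
\end{proof}

\begin{lem}\label{lem:bmo}
Let $g\in C(\T)$ and let $\bar g(x)$ be the mean of $g$ over
$B_x=[x-\lambda(x)/2,x+\lambda(x)/2]$. Then
\[
\|g-\bar g(x)\|_{(x)}\lesssim\|g\|_*,\qquad
\|Pg-\bar g(x)\|_{(x)}\lesssim L\|g\|_*.
\]
\end{lem}
\begin{proof}
The first inequality is contained in \eqref{eq:bmo}. For the second, fix $t$
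and choose $m$ by Lemma \ref{lem:lambda}. The intervals $B_t$ and $D_m$
intersect, and their lengths differ by a factor of at most $2e^L$. The same is
true of $D_j$ and $V_{j-1}$, and of $D_j$ and $V_j$, for every $j$. Also
$|\int_\R gM_j-g_{V_j}|\leq k\|g\|_*$. Hence \eqref{eq:bmo} yields
\[
\Big|\int_\R(g-\bar g(t))M_j\Big|\lesssim(1+|j-m|)L\|g\|_*.
\]
Since $t\in V_{m-1}\cup V_m$ and $P$ preserves constants, Corollary
\ref{cor:decay} gives $|Pg(t)-\bar g(t)|\lesssim L\|g\|_*$.

For $v\in B_t$ we have $\lambda(v)\sim\lambda(t)$, $|v-t|\leq\lambda(v)$ and
$\rho_x(v)\sim\rho_x(t)$, the last because $\lambda(t)\leq\rho_x(t)$.
Therefore, by Fubini's theorem,
\[
\|\bar g-\bar g(x)\|_{(x)}
\leq\int_\R\frac{\lambda(x)}{\rho_x(t)^2\lambda(t)}
\int_{B_t}|g(v)-\bar g(x)|\dif v\dif t\lesssim\|g-\bar g(x)\|_{(x)}.
\]
The triangle inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:upper}
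For every $g\in X$,
\begin{align}
\|HPg\|_\infty&\lesssim\|Hg\|_\infty+\Lambda(\cT)\|g\|_\infty,\label{eq:up1}\\
\|HPg\|_\infty&\lesssim L\Lambda(\cT)\|Hg\|_\infty.\label{eq:up2}
\end{align}
If $\cT$ is symmetric about $0$ and $g$ is even, then \eqref{eq:up1} holds with
$\Lambda_e(\cT)$ in place of $\Lambda(\cT)$.
\end{prop}
\begin{proof}
Put $r=g-Pg$ and write
\begin{equation}\label{eq:split}
HPg(x)=\Big(HPg(x)-\int_\T(Pg)K_x\Big)+\int_\T gK_x-\int_\T rK_x.
\end{equation}
The middle term is a value of the Poisson integral of $Hg$, so it is bounded by
$\|Hg\|_\infty$. We apply Lemma \ref{lem:local} to the first term and Lemma
\ref{lem:peano} to the last, noting that
$\int_\T\lambda^k|K_x^{(k)}|\lesssim\Lambda(x,\pi)$ by \eqref{eq:kernel}. Since
$\|Pg\|_\infty\lesssim\|g\|_\infty$, this gives \eqref{eq:up1}. By Lemma
\ref{lem:bmo}, both $\|Pg-\bar g(x)\|_{(x)}$ and $\sup_u\|r\|_{(u)}$ are
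$\lesssim L\|g\|_*\lesssim L\|Hg\|_\infty$, and this gives \eqref{eq:up2}.

In the symmetric case $r$ is even, so in the last term of \eqref{eq:split} we
may replace $K_x$ by its even part $\varphi=(K_x-K_{-x})/2$. Let
$\delta=\delta(x)$. If $\delta=0$, then $\varphi=0$. Otherwise, the points $x$
and $-x$ have distance $2\delta$ in $\T$. On the arc of points within distance
$4\delta$ of $x$, we estimate the two kernels separately. By symmetry and
\eqref{eq:radius}, the integral of $\lambda^k|\varphi^{(k)}|$ over this arc is
\[
\lesssim\Lambda(x,4\delta)+\Lambda(-x,6\delta)\lesssim1+\Lambda(x,\delta).
\]
For $4\delta<|t-x|\leq\pi$, the mean value theorem and \eqref{eq:kernel} give
\[
\lambda(t)^k|\varphi^{(k)}(t)|\lesssim\delta\lambda(t)^k\rho_x(t)^{-k-2}
\leq\delta|t-x|^{-2},
\]
and the integral of this is $O(1)$. Hence
$\int_\T\lambda^k|\varphi^{(k)}|\lesssim\Lambda_e(\cT)$, as required.
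\end{proof}

\section{Technical estimates}\label{sec:techn}
We now construct the test functions. The first lemma is a variant of the Vitali
selection argument. It retains a fixed part of $\int\lambda^k$ and prevents the
conjugates of the selected bumps from piling up.

\begin{lem}\label{lem:select}
Every compact interval $I$ contains a finite set $E$ such that
\[
\int_I\lambda^k\leq4\sum_{u\in E}\lambda(u)^{k+1},\qquad
\sup_{y\in\R}\sum_{u\in E}\Big(1+\frac{|y-u|}{\lambda(u)}\Big)^{-2}\lesssim1.
\]
\end{lem}
\begin{proof}
Start with $F=I$. As long as $F$ is nonempty, select a point $u$ where
$\lambda$ attains its maximum on $F$, and remove from $F$ all $t$ with
$\lambda(t)|t-u|<\lambda(u)^2$. The set $F$ stays compact. If $v$ is selected
after $u$, then
\begin{equation}\label{eq:sep}
\lambda(v)\leq\lambda(u),\qquad
|u-v|\geq\lambda(u)^2/\lambda(v)\geq\lambda(u).
\end{equation}
Since $\min\lambda>0$, the process stops. Let $E$ be the set of selected
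points. The points removed together with $u$ satisfy
$\lambda(t)\leq\lambda(u)\min(1,\lambda(u)/|t-u|)$. As $k\geq2$, they
contribute at most $4\lambda(u)^{k+1}$ to the integral.

Fix $y$. For $r\geq1$, let $E_r=\{u\in E:|y-u|\leq r\lambda(u)\}$. If
$u,v\in E_r$ are as in \eqref{eq:sep}, then $|u-v|\leq2r\lambda(u)$, and so
$\lambda(u)/\lambda(v)\leq2r$. Thus the values of $\lambda$ on $E_r$ are
covered by $O(\log2r)$ intervals $[\mu,2\mu]$. The points belonging to one such
interval are $\mu$-separated and lie within distance $2r\mu$ of $y$, so there
are at most $4r+1$ of them. Consequently $\card E_r\lesssim r\log2r$, and the
sum in question is $\lesssim\sum_{j\geq0}4^{-j}\card E_{2^j}\lesssim1$.
\end{proof}

On the real line we use the operator $\cH g(y)=\pv\int_\R g(t)(y-t)^{-1}\dif t$.

\begin{lem}\label{lem:hilbert}
Let $g$ be a Lipschitz function on $\R$ with support in $[0,8\pi]$ that
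satisfies one of the following conditions.
\begin{enumerate}[\upshape(a)]
\item $|g(t)|\leq1$ and $|g'(t)|\leq1/t$ for almost every $t>0$.
\item $g$ is a finite sum of Lipschitz functions $g_j$ with
$\supp g_j\subset[r_j,8r_j]$, where $r_{j+1}\geq2r_j>0$, and
$\|g_j\|_\infty+\|\cH g_j\|_\infty\leq1$.
\end{enumerate}
Then $\|g^\circ\|_\infty\lesssim1$ and
\[
\pi Hg^\circ(y)=-\int_{|y|}^\infty g(t)\frac{\dif t}t+O(1),\qquad|y|\leq\pi.
\]
\end{lem}
\begin{proof}
In both cases $|g|\leq4$, which gives the first assertion. We claim that
\begin{equation}\label{eq:line}
\cH g(y)=-\int_{|y|}^\infty g(t)\frac{\dif t}t+O(1),\qquad y\in\R.
\end{equation}
This is clear for $y=0$, so let $y\neq0$. For $t\geq2|y|$ we have
$|(y-t)^{-1}+t^{-1}|\leq2|y|/t^2$. In case (a) it is therefore enough to bound
the part of $\cH g(y)$ that comes from $[0,2|y|]$. If $y<0$, the kernel is at
most $1/|y|$ in absolute value. If $y>0$, we subtract $g(y)$ and use
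$|g(t)-g(y)|\leq4|t-y|/y$.

In case (b), consider the error in \eqref{eq:line} for each $g_j$. It is
$O(|y|/r_j)$ if $r_j\geq2|y|$, it is $O(r_j/|y|)$ if $16r_j\leq|y|$, and it is
$O(1)$ for the at most five remaining indices. Summation gives \eqref{eq:line}.

Finally, subtracting the poles of $\frac12\cot\frac v2$ in $[-9\pi,\pi]$, we get
\[
\pi Hg^\circ(y)=\frac12\pv\int_\R g(t)\cot\frac{y-t}2\dif t
=\sum_{\nu=0}^4\cH g(y+2\pi\nu)+O(1).
\]
The terms with $\nu\geq1$ are $O(1)$ by \eqref{eq:line}.
\end{proof}

\begin{prop}\label{prop:test}
Suppose that $\Delta_m=[0,a]$ for some $m$, where $a<\pi$. Then there is
$g\in X$ with $\|g\|_X\lesssim1$ and
\[
HPg(y)-HPg(0)\geq c\int_a^{|y|}\frac{\lambda(t)^k}{t^{k+1}}\dif t-C,
\qquad a\leq|y|\leq\pi.
\]
\end{prop}
\begin{proof}
Since $[0,a]$ contains $k$ knots, $\lambda(t)\leq t$ for $t\geq a$. Put
$b_0=a$, let $b_{l+1}$ be the smallest knot that is at least $2b_l$, and stop
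at the first $b_p\geq\pi$. Then $b_p<4\pi$, and there is no knot strictly
between $2b_l$ and $b_{l+1}$. We call the block $I_l=[b_l,b_{l+1}]$,
$0\leq l<p$, \emph{short} if $b_{l+1}<4b_l$, and \emph{long} otherwise.

\textsc{Step 1}: The bumps.
Fix a smooth function $\eta\geq0$ with support in $[1,2]$ such that
$\theta=\eta^{(k)}$ satisfies
$\int\theta(t)t^{-1}\dif t=k!\int\eta(t)t^{-k-1}\dif t=1$. For an interval
$J\subset(0,\infty)$, let $\theta_J$ be the composition of $\theta$ with the
increasing affine map that takes $J$ onto $[1,2]$. Integration by parts and
$\int\theta=0$ give
\begin{equation}\label{eq:bump}
\begin{gathered}
\int\theta_J(t)\frac{\dif t}t\gtrsim\Big(\frac{|J|}{\sup J}\Big)^{k+1},\\
|\theta_J(y)|+|\cH\theta_J(y)|\lesssim\Big(1+\frac{\dist(y,J)}{|J|}\Big)^{-2}.
\end{gathered}
\end{equation}
The integral equals $1$ if $J=[r,2r]$. Moreover, $\theta_J$ is orthogonal to
the polynomials of degree less than $k$. So $P\theta_J^\circ=0$ if the interior
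of $J$ contains no knot.

For a short block, let $E\subset I_l$ be the set from Lemma \ref{lem:select}.
For $u\in E$, the interval $(u,u+\lambda(u))$ contains at most $k-1$ knots, and
hence an open interval $J_u$ of length $\lambda(u)/k$ without knots. Put
$\psi_l=\sum_{u\in E}\theta_{J_u}$. Then $\supp\psi_l\subset[b_l,8b_l]$, and
Lemma \ref{lem:select} and \eqref{eq:bump} imply
\begin{equation}\label{eq:short}
\|\psi_l\|_\infty+\|\cH\psi_l\|_\infty\lesssim1,\qquad
\int\psi_l(t)\frac{\dif t}t\gtrsim
\int_{I_l}\frac{\lambda(t)^k}{t^{k+1}}\dif t.
\end{equation}
For a long block, let $n_l=\lfloor\log_2(b_{l+1}/b_l)\rfloor-1\geq1$ and put
$\psi_l=\sum_{j=1}^{n_l}\theta_{[2^jb_l,2^{j+1}b_l]}$. The sum
$\psi=\sum_l\psi_l$ satisfies $P\psi^\circ=0$ and, up to a constant factor,
condition (b) of Lemma \ref{lem:hilbert}.

Now define, for $0\leq r\leq\infty$,
\[
\gamma_l=\frac1{\log(b_{l+1}/b_l)}\int\psi_l(t)\frac{\dif t}t,\qquad
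\Gamma(r)=\sum_l\gamma_l\int_{I_l\cap[0,r]}\frac{\dif t}t.
\]
We have $0\leq\gamma_l\lesssim1$. On a long block,
$\gamma_l\gtrsim1\geq(\lambda(t)/t)^k$. For the short blocks contained in
$[a,r]$ we use \eqref{eq:short}, and a short block containing $r$ contributes
at most $\log4$ to the integral below. Thus
\begin{equation}\label{eq:Gamma}
\Gamma(r)\geq c\int_a^r\frac{\lambda(t)^k}{t^{k+1}}\dif t-C,
\qquad a\leq r\leq\pi.
\end{equation}

The difference between $\int_0^r\psi_l(t)t^{-1}\dif t$ and the $l$th term of
$\Gamma(r)$ vanishes unless $b_l<r<4b_{l+1}$, and for given $r$ this leaves at
most four indices $l$. The difference is also bounded. For a short block this
follows from \eqref{eq:short}. For a long block it vanishes outside $I_l$, and
for $r\in I_l$ both quantities equal $\log_2(r/b_l)+O(1)$. Therefore
\begin{equation}\label{eq:psi}
\int_0^r\psi(t)\frac{\dif t}t=\Gamma(r)+O(1),\qquad0\leq r\leq\infty.
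\end{equation}

\textsc{Step 2}: The spline.
Let $e(t)=(1-t)_+^{k-1}$ and
\[
s_0(t)=\sum_l\gamma_l\big(e(t/b_{l+1})-e(t/b_l)\big),\qquad t\geq0.
\]
The differences are nonnegative and their sum is at most $1$. So $s_0(0)=0$,
$0\leq s_0\lesssim1$ and
$|s_0'(t)|\lesssim\sum_{b_l>t}b_l^{-1}\lesssim1/\max(t,a)$ almost everywhere.
Put $Z(u)=\int_0^{\min(u,1)}(e(t)-1)t^{-1}\dif t$. Then
\[
\int_0^rs_0(t)\frac{\dif t}t-\Gamma(r)
=\sum_l\gamma_l\big(Z(r/b_{l+1})-Z(r/b_l)\big)=O(1),
\]
because the terms with $b_{l+1}\leq r$ vanish and the others are
$O(\min(1,r/b_l))$.

We change $s_0$ on $[0,a]$ so that it joins the zero function as a spline. On
$[a,2a]$, it agrees with a polynomial of degree less than $k$. This polynomial
is $O(1)$ there, and hence on $[0,(k+1)a]$. Consider the $k$ B-splines
belonging to the $2k$ knots
\[
\tau_m,\dots,\tau_{m+k-1},\ 2a,3a,\dots,(k+1)a.
\]
Continue these knots arbitrarily in both directions, expand the polynomial in
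B-splines, and let $s_1$ be the sum of the terms with these $k$ B-splines. All
other B-splines vanish on $(a,2a)$. So $s_1=s_0$ on $[a,2a]$, and $s_1=0$ on
$(-\infty,0]$. By \eqref{eq:stab}, the coefficients of $s_1$ are $O(1)$. Any
$k$ consecutive knots in the above list span an interval of length at least
$a$, so \eqref{eq:stab} also gives $|s_1'|\lesssim1/a$.

Let $s=s_1$ on $(-\infty,2a]$ and $s=s_0$ on $[a,\infty)$. This is a spline
with support in $[0,b_p]$ and with the knots
$\tau_m,\dots,\tau_{m+k-1},b_1,\dots,b_p$. Hence $s^\circ\in\cS$. Up to a
constant factor, $s$ satisfies condition (a) of Lemma \ref{lem:hilbert}. Since
both $s$ and $s_0$ are $O(t/a)$ on $[0,a]$, we still have
\begin{equation}\label{eq:s}
\int_0^rs(t)\frac{\dif t}t=\Gamma(r)+O(1),\qquad0\leq r\leq\infty.
\end{equation}

\textsc{Step 3}: Conclusion.
The function $g=s^\circ-\psi^\circ$ is Lipschitz, so it belongs to $X$. By
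\eqref{eq:psi} and \eqref{eq:s}, the integrals
$\int_r^\infty(s-\psi)(t)t^{-1}\dif t$ are $O(1)$, and Lemma \ref{lem:hilbert}
gives $\|g\|_X\lesssim1$. On the other hand, $Pg=s^\circ$. By the same lemma
and \eqref{eq:s},
\[
\pi\big(HPg(y)-HPg(0)\big)=\Gamma(|y|)+O(1),\qquad|y|\leq\pi.
\]
The assertion now follows from \eqref{eq:Gamma}.
\end{proof}

\begin{cor}\label{cor:test}
Let $x\in\R$ and $4\lambda(x)\leq R\leq\pi/2$. Then there are a point $z$ with
$|z-x|\leq R/4$ and a function $g$ with $\|g\|_X\lesssim1$ such that
\[
|HPg(z+y)-HPg(z)|\geq c\Lambda(x,R)-C,\qquad3R/2\leq|y|\leq\pi.
\]
\end{cor}
\begin{proof}
The points with $|t-x|\leq\lambda(x)$ contribute at most $2\log2$ to
$\Lambda(x,R)$. After reflecting the partition if necessary, at least half of
the rest comes from $[x+\lambda(x),x+R]$. Choose
$\Delta_m=[z,z+a]\subset[x-\lambda(x),x+\lambda(x)]$ by Lemma
\ref{lem:lambda}. For $t\in[x+\lambda(x),x+R]$ we have
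$a\leq t-z\leq\rho_x(t)\leq5R/4$. It remains to translate $z$ to the origin and
to apply Proposition \ref{prop:test}.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{thm:norms}]
The upper estimate in \eqref{eq:normX} follows from Corollary \ref{cor:decay}
and \eqref{eq:up1}. For the lower estimate, note that $\|P:X\to X\|\geq1$. If
$4\lambda(x)>\pi/2$, then $\Lambda(x,\pi)\lesssim1$ by \eqref{eq:radius}.
Otherwise, Corollary \ref{cor:test} with $R=\pi/2$ and $y=\pi$, together with
\eqref{eq:radius}, gives $\Lambda(x,\pi)\lesssim\|P:X\to X\|$.

The operator $H$ annihilates constants. On the functions in $L^2(\T)$ with mean
zero it is unitary, with inverse $-H$. Therefore
\begin{equation}\label{eq:Ptilde}
\widetilde Pf=\frac1{2\pi}\int_\T f-HPHf,\qquad\widetilde PH=HP.
\end{equation}
The second identity, Corollary \ref{cor:decay} and \eqref{eq:normX} give the
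first inequality in \eqref{eq:normC}. For $f\in X$, the first identity and
\eqref{eq:up2} with $g=Hf$ show that
$\|\widetilde Pf\|_\infty\lesssim L(\cT)\Lambda(\cT)\|f\|_\infty$. As $X$ is
dense in $C(\T)$, this is the second inequality. The third is Lemma
\ref{lem:lambda}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check that $\bigcup_n\cS_n$ is dense in $X$. By Fej\'er's theorem, it
suffices to approximate a trigonometric polynomial $T$. For the partition
$\cT_n$, consider Schoenberg's approximation
\[
\sum_iT(\xi_i)N_i\in\cS_n,\qquad
\xi_i=\frac{\tau_{i+1}+\dots+\tau_{i+k-1}}{k-1}.
\]
These splines converge to $T$ uniformly, because the knots are dense. Since
$\xi_i-\xi_{i-1}=|\Delta_i|/(k-1)$, their derivatives are bounded by
$\|T'\|_\infty$ according to \eqref{eq:stab}. So they converge to $T$ in the
H\"older norm of exponent $1/2$, and hence in $X$. Applying $H$, we see that
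the conjugate system has dense span in $C(\T)$ and in $L^1(\T)$.

Each of (i), (ii) and (iii) is thus equivalent to the uniform boundedness of
the corresponding partial sum operators. These are $\widetilde P$ in the first
two cases and $P$ in the third, for the partitions $\cT_n$. The operator
$\widetilde P$ has a continuous symmetric kernel, so its norms on $C(\T)$ and
$L^1(\T)$ agree. By Theorem \ref{thm:norms}, (i)--(iv) are equivalent.

Both (iv) and (v) imply that $L=\sup_nL(\cT_n)$ is finite. For (iv) this is
Lemma \ref{lem:lambda}(b), and for (v) we look at the terms $i=j\pm1$. So
assume that $L<\infty$ and fix $n$. Neighbouring intervals $\Delta_i$ have
comparable lengths. If $t\in\Delta_i$, the index $m$ in Lemma
\ref{lem:lambda}(a) satisfies $|m-i|\leq2k$, and therefore
$\lambda(t)\sim_L|\Delta_i|$. As $\lambda$ is $1$-Lipschitz, we obtain
$|\Delta_i|\lesssim_L|\Delta_j|+\dist(\Delta_i,\Delta_j)$, and then
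\[
\rho_x(t)\sim_L|\Delta_j|+\dist(\Delta_i,\Delta_j),
\qquad x\in\Delta_j,\ t\in\Delta_i.
\]
Almost every point lies in exactly $k-1$ of the intervals $\Delta_i$. Hence the
sum in (v) is $\sim_L\Lambda(x,\infty)$ for all $x\in\Delta_j$. Finally,
$\Lambda(x,\infty)=\Lambda(x,\pi)+O(1)$, since $\lambda\leq k\pi$. This proves
that (iv) and (v) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Let $X_e$ be the space of even functions in $X$. The map $F\mapsto F+iHF$ is an
isomorphism from the complexification of $X_e$ onto $A$, whose inverse takes
the even part of the boundary function. So we may study $(F_n)$ in $X_e$. The
even periodic splines with knots $\cT_n^e$ are exactly the linear combinations
of $F_{1-k},\dots,F_n$. The projection $P$ belonging to $\cT_n^e$ commutes with
the reflection $t\mapsto-t$, so its restriction to $X_e$ is the partial sum
operator. By taking even parts in the density argument above, we see that
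$(F_n)$ has dense span in $X_e$. It remains to show that
\[
\|P:X_e\to X_e\|\sim\Lambda_e(\cT)
\]
for every symmetric partition $\cT$.

The upper estimate follows from Corollary \ref{cor:decay} and Proposition
\ref{prop:upper}. For the lower one, fix $x$ and let $R=\delta(x)\leq\pi/2$. If
$R<4\lambda(x)$, then $\Lambda(x,R)\leq2\log5$. Otherwise, take $z$ and $g$
from Corollary \ref{cor:test} and put $F(t)=g(t)+g(-t)$. Then $F\in X_e$ and
$\|F\|_X\lesssim1$. Since $H$ anticommutes with the reflection,
\[
HPF(z)=HPg(z)-HPg(-z).
\]
The distance from $z$ to $-z$ in $\T$ is $2\delta(z)\geq3R/2$. Hence
$|HPF(z)|\geq c\Lambda(x,\delta(x))-C$, and the proof is complete.
\end{proof}

\section{Examples}\label{sec:ex}
For dyadic knots we have $\lambda\sim1/n$ on $\cT_n$ and $\cT_n^e$, so Theorems
\ref{thm:main} and \ref{thm:disc} contain both results of Bo\v{c}karev. In
general, the answer depends on the order.

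\begin{prop}\label{prop:order}
Let $\kappa\geq1$ be an integer. There is a dense sequence of distinct points
in $\T$ such that the ratios of neighbouring grid intervals in all $\cT_n$ are
uniformly bounded, and such that the conjugate system of order $k\geq2$ is a
basis in $C(\T)$ if and only if $k>\kappa$. The Bo\v{c}karev system of the
subsequence lying in $(0,\pi)$ is a basis in $A$ for every $k\geq2$.
\end{prop}
\begin{proof}
Let $w(t)=|t|\,(\log(e^2\pi/|t|))^{-1/\kappa}$ for $|t|\leq\pi$, extended
periodically. This function is $1$-Lipschitz and increasing on $[0,\pi]$. For
$0<\eps\leq h\leq1$, put $\omega=\min(h,\max(\eps,w))$ and divide $[0,2\pi]$
into the maximal dyadic subintervals $I$ with $|I|\leq\min_I\omega$. Comparison
with the dyadic parent shows that $\omega/4\leq|I|\leq\omega$ on $I$.
Consequently $\lambda\sim\omega$ for every order $k$.

Start with $\eps=h=1$. In stage $m$, halve $\eps$ successively $\nu_m\geq1$
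times, and then halve $h$ once. List the initial grid points, and after each
halving append the new ones in any order. The resulting sequence is dense. Each
halving changes $\omega$ by a factor of at most $2$, and $\lambda$ decreases
under refinement. So, apart from finitely many initial ones, every $\cT_n$
satisfies $\lambda\sim\omega$ for one of these functions $\omega$, and its grid
intervals have lengths comparable to the values of $\omega$ on them. This gives
the bound on the ratios.

Let $|x|\leq\pi$. If $|t-x|\leq|x|/2$, then $\omega(t)\sim\omega(x)$, and so
$\Lambda(x,|x|/2)\lesssim1$. If $|x|/2\leq|t-x|\leq\pi$, then
$\omega(t)\leq\eps+w(t)\lesssim\omega(x)+w(t-x)$. Hence
\[
\Lambda(\cT_n)\lesssim1+\int_0^\pi\frac{w(v)^k}{v^{k+1}}\dif v,
\]
and the integral converges if $k>\kappa$. If $k\leq\kappa$, it diverges at $0$,
and by Fatou's lemma $\Lambda(0,\pi)\to\infty$ as $\eps\to0$ with $h$ fixed. We
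can therefore choose $\nu_m$ so that $\Lambda(0,\pi)$ exceeds $m$ during stage
$m$ for all $2\leq k\leq\kappa$. Theorem \ref{thm:main} gives the assertion
about the conjugate systems.

The dyadic partitions above are symmetric and contain $0$ and $\pi$. Raising
the multiplicity of these two knots to $k-1$ preserves $\lambda\sim\omega$,
since any $k$ knots still include two distinct points. So the relation
$\lambda\sim\omega$ also holds for the partitions $\cT_n^e$. As
$\delta(x)\leq|x|$, the bound $\Lambda(x,|x|/2)\lesssim1$ and
\eqref{eq:radius} verify the condition of Theorem \ref{thm:disc}.
\end{proof}

For $k\leq\kappa$, these partitions have bounded $L(\cT_n)$ and unbounded
$\Lambda(\cT_n)$, so the lower order in \eqref{eq:normC} is attained. The upper
order is attained as well.

\begin{prop}
Let $n$ be large, let $\eps=\pi/n$, and let $\cT$ be generated by the simple
knots $\tau_j=j\eps$, $0\leq j\leq n$. Then
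\[
\|\widetilde P:C(\T)\to C(\T)\|\sim\Lambda(\cT)^2\sim\log^2n.
\]
\end{prop}
\begin{proof}
We have $\lambda\geq\eps/2$, so $\Lambda(\cT)\lesssim\log n$ by
\eqref{eq:radius}. The function $g(t)=-\log|1-e^{-\eps+it}|$ satisfies
$\|Hg\|_\infty\leq\pi/2$ and $g(t)=-\log(\eps+|t|)+O(1)$ for $|t|\leq\pi$. By
\eqref{eq:normC} and \eqref{eq:Ptilde}, it suffices to show that
$|HPg(0)|\gtrsim\log^2n$.

The spline $s=\sum_{j=0}^{n-k}\log\big(n/(j+1)\big)N_j^\circ$ is nonnegative,
vanishes on $[\pi,2\pi]$ and equals $g+O(1)$ on $[k\eps,\pi]$. Write
$g-s=r_1+r_2$, where $r_1$ is the restriction of $g-s$ to the arc $[0,k\eps]$.
Then $\|Pr_1\|_1\lesssim\|r_1\|_1\lesssim\eps\log n$. Moreover,
$\int_\R r_2M_j=O(1)$ for all $j$. Indeed, either $V_j$ lies in $[0,\pi]$
modulo $2\pi$, where $r_2=O(1)$, or $\pi\leq|V_j|\leq2\pi$, and then we use
$M_j\lesssim1$ and $\|r_2\|_1\lesssim1$. Corollary \ref{cor:decay} gives
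$\|Pr_2\|_\infty\lesssim1$.

Since $\lambda(0)=(k-1)\eps$, we have $\|K_0\|_\infty\lesssim1/\eps$ and
$\|K_0\|_1\lesssim\log n$. Also $\|Pg\|_\infty\lesssim\log n$, so Lemma
\ref{lem:local} yields
\[
HPg(0)=\int_\T(s+Pr_1+Pr_2)K_0+O(\log n)=\int_0^\pi sK_0+O(\log n).
\]
Here $K_0\leq0$ on $[0,\pi]$ and $|K_0(t)|\sim1/t$ on $[k\eps,1]$. Thus the
last integral has absolute value $\gtrsim\log^2n$.
\end{proof}

\end{document}
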